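\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand\G{{\mathscr G}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The threshold for small images]{The threshold for small images of finitely presented Golod-Shafarevich algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to subexponential factors, how many homogeneous relations of comparable degrees an algebra over a field of characteristic zero can have and still be certain to map onto an infinite dimensional algebra of small growth. Below the threshold there is always an image of linear growth. Above it, every infinite dimensional image of a generic algebra grows exponentially.

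For $m$ generators and $m^{\delta N}$ relations of degree $N$, the threshold is $\delta=1/3$. Beyond it, the slowest module of a generic algebra has entropy tending to $(3\delta-1)/(1+\delta)$. We also show that $d^{1+\eps}$ quadratic relations on $d$ generators can force exponential growth of all infinite dimensional images, which answers a question of Zelmanov.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{quote}
How many relations may be imposed on a free algebra before all its infinite dimensional images of small growth disappear?
\end{quote}

Consider an algebra with $m$ generators of degree one and $r_k$ homogeneous relations of degree $k$. Golod and Shafarevich~\cite{GS} proved that it is infinite dimensional if $1-mt+\sum r_kt^k<0$ for some $t\in(0,1)$; it is then called a \emph{Golod-Shafarevich algebra}. For instance, if $\delta<1$ and $N$ is large, one may impose $m^{\delta N}$ relations in each degree from $N$ on.

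Write $A=\bigoplus A(k)$ for the free algebra. A right $A$-module generated by a finite dimensional subspace $U$ has \emph{growth} $v(n)=\dim(U+UA(1)+\dots+UA(n))$ and \emph{entropy} $\omega=\liminf\frac1n\log_m v(n)$. Its growth is \emph{exponential} if $\omega>0$. These notions apply to every homomorphic image of $A$, graded or not, since it is a cyclic module.

Golod-Shafarevich algebras have exponential growth. Zelmanov~\cite[Problem~5]{Ze} raised the problem of mapping them onto infinite dimensional algebras of polynomial growth. Smoktunowicz~\cite{Sm09} gave counterexamples with infinitely many relations; see~\cite{EJ} for a pro-$p$ analogue. In the other direction, Smoktunowicz and Bartholdi~\cite{SB} constructed such images when the relations are polynomially many and have sparse degrees, with at most quadratic growth in the finitely presented case. Smoktunowicz~\cite{Sm12,Sm13} allowed more relations, and reached linear growth for finite presentations. These results give sufficient conditions, and leave open whether every finitely presented Golod-Shafarevich algebra has a small image.

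Our main result is a condition that is both necessary and sufficient, up to subexponential factors. A \emph{profile} is a function $h\colon\Z\to\R$ whose increments $h(x+1)-h(x)$ form a periodic sequence in $[-1,1]$. Their mean is the \emph{slope} of $h$; thus $h$ is periodic if and only if its slope is zero. The \emph{relief} of $h$ on $[x,y]$ is
\[\rho_h(x,y)=2\max_{x\le z\le y}h(z)-h(x)-h(y).\]
A \emph{type} is a nonzero, finitely supported sequence $r=(r_k)$ of integers with $0\le r_k\le m^k$. An \emph{algebra of type $r$} is a quotient $A/\langle D(k)\colon k\in\N\rangle$, for subspaces $D(k)\subseteq A(k)$ with $\dim D(k)\le r_k$. It is \emph{generic} if each $D(k)$ is spanned by $r_k$ elements, and the coefficients of all these elements are algebraically independent over $\Q$. Define the \emph{margins}
\[\mu(r,h)=\min_{x\in\Z,\ r_k\ne0}\big(\rho_h(x,x+k)-\log_m r_k\big),\qquad
\mu(r)=\sup_{h\text{ periodic}}\mu(r,h).\]

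\begin{mainthm}[the criterion]\label{thm:main}
Let $m\ge2$, $C\ge1$ and $\eps>0$ be given. The following hold for all large enough $N$ and all types $r$ supported in $[N,CN]$.
\begin{enumerate}
\item If $\mu(r)>\eps N$, then every algebra of type $r$, over any field, maps onto an infinite dimensional graded algebra of linear growth.
\item If $\mu(r)<-\eps N$, then there is a presentation of type $r$ with rational coefficients such that, over any field of characteristic zero, all infinite dimensional finitely generated modules have exponential growth. In particular, so do all infinite dimensional homomorphic images. Generic algebras of type $r$ have the same property.
\end{enumerate}
\end{mainthm}

When the degrees fill an interval, the margin can be computed.

\begin{mainthm}[the threshold]\label{thm:interval}
Let $\lambda\ge1$ and $0<\delta<1$, and let $N$ be large. Set $r_k=\lfloor m^{\delta N}\rfloor$ for $N\le k\le\lambda N$, and $r_k=0$ otherwise. Then the conclusion of Theorem~\ref{thm:main}(1) holds if $\delta<(2-\lambda)/3$, and that of Theorem~\ref{thm:main}(2) holds if $\delta>(2-\lambda)/3$.
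\end{mainthm}

All these algebras are Golod-Shafarevich, so Zelmanov's problem has a negative answer even for finite presentations. In~\cite{SB,Sm12} one has $m=2$, and the degrees come in clusters with $\lambda=7/6$. For one such cluster,~\cite{SB} allows polynomially many relations and~\cite{Sm12} allows about $2^{N/12}$; the true limit is $2^{5N/18+o(N)}$. For $\lambda\ge2$ every positive $\delta$ is too large.

For a single degree the threshold is $1/3$, a value that also occurs in \.Zuk's theorem on property~(T) for random groups~\cite{Zu}. In this case we can say how much growth is forced.

\begin{mainthm}[the slowest module]\label{thm:rate}
Let $1/3<\delta<1$. Let $\omega_N$ be the infimum of the entropies of the infinite dimensional finitely generated modules over a generic algebra with $m$ generators and $\lfloor m^{\delta N}\rfloor$ relations of degree $N$. Then
\[\lim_{N\to\infty}\omega_N=\frac{3\delta-1}{1+\delta}.\]
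\end{mainthm}

Zelmanov also asked whether an algebra with $d$ generators and $d^2/4$ relations maps onto an infinite dimensional algebra satisfying a polynomial identity; see the introduction of~\cite{Sm12}. Finitely generated PI algebras have polynomial growth~\cite[Chapter~10]{KL}, so the next result gives a negative answer.

\begin{mainthm}[quadratic algebras]\label{thm:quadratic}
For every $\eps>0$ and for arbitrarily large $d$, there is a presentation over $\Q$ with $d$ generators and at most $d^{1+\eps}$ homogeneous quadratic relations such that, in characteristic zero, all infinite dimensional finitely generated modules have exponential growth.
\end{mainthm}

The exponent $1$ is optimal. Indeed, fewer than $d$ quadratic forms have a nontrivial common zero over $\overline\K$, and this gives an image of linear growth in $\overline\K[t]$.

Two questions are not settled here. We do not know whether Theorem~\ref{thm:main}(2) holds in positive characteristic; the missing ingredient is Lemma~\ref{lem:expand}. Also, our method does not decide the case $\mu(r)=o(N)$, which includes polynomially many relations in all degrees between $N$ and $2N$.

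\subsection{Notation}
Throughout, $\K$ is a field, $\N$ contains $0$, and logarithms are in base $m$. Modules are right modules. A \emph{graded module} is a module $M=\bigoplus_{x\in\N}M_x$ with finite dimensional components and $M_xA(k)\subseteq M_{x+k}$. An element $u$ is \emph{torsion} if $uA(n)=0$ for some $n$. The torsion elements form a graded submodule, and the quotient is torsion-free.

For a vector space $T$, we write $T^\alpha=T\otimes\K^\alpha$ for the space of rows of length $\alpha$ with entries in $T$. Matrices act on rows from the right. The \emph{density} of a subspace $J\subseteq T^\alpha$ is $\dim J/(\alpha\dim T)$. If $\G$ is a set of matrices, then $J\G=\sum_{g\in\G}Jg$, and $\G^R$ is the set of products of $R$ elements of $\G$.

Functions on $\Z$ or $\N$ are interpolated linearly. If such a function $h$ is $1$-Lipschitz, then $0\le\rho_h(x,y)\le y-x$. Moreover $\rho_h$ is $1$-Lipschitz in each of its arguments, being piecewise linear in it with slopes $\pm h'$.

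\subsection{Sketch of the proof of Theorem~\ref{thm:main}}
One should think of $h(x)$ as $\log\dim M_x$ for a graded module $M$. A relation of degree $k$, applied to $M_x$, imposes $m^{h(x)+h(x+k)}$ equations. The unknowns are the entries of the maps between degrees $x$ and $x+k$, and there are about $m^{2\max h}$ of them. So there is room for about $m^{\rho_h(x,x+k)}$ relations.

For example, let $N=3b$, and let $h$ rise from $0$ to $b$ and fall back, with period $2b$. Every interval of length $N$ contains a peak, and the heights of its endpoints add up to $b$. Each relation costs $m^b$ equations in about $m^{2b}$ unknowns, so about $m^{N/3}$ relations fit.

This count can be turned into a construction. It does not prove the converse, because a fixed presentation has finitely many coefficients, while the components of its modules may be arbitrarily large. For the converse we design special relations. They are the entries of products of matrices over $A$, whose sizes are inversely proportional to $m^{h(x)}$. The steps are as follows:
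\begin{itemize}
\item in~\S\ref{ss:profiles} we find the extremal profiles;
\item in~\S\ref{ss:images} we build a module from a profile, solving each equation at the highest point of its interval;
\item in~\S\ref{ss:matrices} we construct two kinds of matrices: the first maps onto a fixed fraction of the next space, and the second enlarges that fraction to nearly everything;
\item in~\S\ref{ss:relations} we define the relations, and extract a function of large relief from any module that satisfies them;
\item in~\S\ref{ss:proofs} we deduce the four theorems.
\end{itemize}

The ideal in~\S\ref{ss:images} is modelled on those of~\cite{LS,SB}. The passage from a spectral gap to the expansion of subspaces is due to Lubotzky and Zelmanov~\cite{LZ}. Expanders let us reuse one set of coefficients in all factors of a product, in the way that Impagliazzo, Nisan and Wigderson~\cite{INW} reuse random bits.

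\section{Extremal profiles}\label{ss:profiles}

\begin{lemma}\label{lem:saw}
\begin{enumerate}
\item Let $1\le p\le k$ be integers. The periodic profile $h(x)=-\dist(x,p\Z)$ satisfies $\rho_h(x,x+k)\ge\dist(k,p\Z)$ for all $x$.
\item Let $a\ge c\ge1$ be integers. The profile $h$ that alternates $c$ increments $-1$ with $a$ increments $+1$ satisfies $\rho_h(x,x+a+2c)\ge a$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The interval contains a multiple of $p$, so the relief equals $\dist(x,p\Z)+\dist(x+k,p\Z)$.

(2) Put $p=a+c$ and $y=x+p+c$. We may assume that $h$ has a peak $h(0)=0$ and that $0\le x\le p$. Take $z=p$ if $x\le c$, take $z=y$ if $c\le x\le a$, and take $z=2p$ if $a\le x$. In each case $z\in[x,y]$ and $2h(z)-h(x)-h(y)=a$.
\end{proof}

\begin{lemma}\label{lem:lakes}
Let $N\le N'$ be positive integers, and let $\Delta>\max\{0,(2N-N')/3\}$. Let $h$ be a profile of slope $\sigma$ with $\rho_h(x,x+k)\ge\Delta+2$ for all integers $x$ and $k\in[N,N']$. Then $\sigma\ne0$. If $3\Delta>N$, then $|\sigma|\ge(3\Delta-N)/(N+\Delta)$.
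\end{lemma}
\begin{proof}
By rounding endpoints, every real interval with length in $[N,N']$ has relief at least $\Delta$. Call a real interval a \emph{lake} if its relief is zero, that is, if both endpoints are maxima of $h$ on it. Since relief is Lipschitz, each lake is either \emph{short}, of length at most $N-\Delta$, or \emph{long}, of length at least $N'+\Delta$.

Suppose that there is a long lake. By periodicity and compactness there is a shortest one, $[x,y]$. If $h(z)=h(x)$ for some $z\in(x,y)$, then $[x,z]$ and $[z,y]$ are short lakes. This gives $N'+\Delta\le2(N-\Delta)$, contrary to hypothesis. Otherwise, for small $\tau>0$, the maximum $H$ of $h$ on $[x+\tau,y-\tau]$ is less than $h(x)$. Extend $[x+\tau,y-\tau]$ on each side until $h$ first equals $H$. We get a lake with length in $[y-x-2\tau,y-x)$. For small $\tau$ it is long, again a contradiction. So all lakes are short. In particular $\sigma\neq0$, since two distant maxima of a periodic function bound a long lake.

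Assume now that $3\Delta>N$ and, after a reflection, that $\sigma>0$. Call $y$ a \emph{record} if $h\le h(y)$ on $(-\infty,y]$. Let $y$ be a record and put $z=y-N$, so that $h(y)-h(z)=\rho_h(z,y)\ge\Delta$. Let $y^-\le z$ and $y^+\ge z$ be the nearest records on either side of $z$. They bound a lake, possibly a point, so $u=\min\{z-y^-,y^+-z\}$ is at most $(N-\Delta)/2$. We have $h(y^+)\le h(z)+u$ and $y-y^+\le N-u$. Hence $h(y)-h(y^+)\ge\Delta-u\ge(3\Delta-N)/2$, and
\[\frac{h(y)-h(y^+)}{y-y^+}\ge\frac{\Delta-u}{N-u}\ge\frac{3\Delta-N}{N+\Delta}.\]
Repeating this with $y^+$ in place of $y$ produces records tending to $-\infty$, and the bound on $\sigma$ follows.
\end{proof}

\section{Constructing small images from a profile}\label{ss:images}

In this section $\K$ is arbitrary. Let $T,T'$ be vector spaces of even dimensions $d,d'>0$. Call a linear map $X\colon T\otimes\K^q\to T'$ \emph{good} if there are no subspaces $Y\subset T$ and $Y'\subset T'$, of dimensions $d/2$ and $d'/2$, with $X(Y\otimes\K^q)\subseteq Y'$.

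\begin{lemma}\label{lem:good}
Suppose that $q>8$ and that $d/d'$ and $d'/d$ are at most $q/8$. Then any system of at most $dd'$ homogeneous linear equations on $X$ has a good solution.
\end{lemma}
\begin{proof}
Bases of $Y$ and $Y'$ are given by $(d^2+d'^2)/2\le qdd'/8$ parameters. Each pair $(Y,Y')$ imposes $qdd'/4$ independent linear conditions on $X$. So the maps that are not good lie in a subvariety of codimension at least $qdd'/8>dd'$. If $\K$ is infinite, this subvariety cannot contain all solutions. If $\K$ is finite, the same count shows that the proportion of maps that are not good is less than $|\K|^{-dd'}$, and hence less than the proportion of solutions.
\end{proof}

\begin{proposition}\label{prop:images}
Let $C\ge1$ and $0<\eps\le1$, and let $N$ be large in terms of $m,C,\eps$. Let $r$ be a type supported in $[N,CN]$, and let $h$ be a profile of slope $\sigma\ge0$ with $\mu(r,h)\ge\eps N$. Then every algebra of type $r$ has an infinite dimensional cyclic module of entropy at most $\sigma$. If $\sigma=0$, it has an infinite dimensional graded image of linear growth.
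\end{proposition}
\begin{proof}
Put $b=\lfloor\eps N/10\rfloor$, $q=m^b$, $\theta=\eps/(4C)$ and $g=(1-\theta)(h-\min_\N h)$. If $\sigma>0$, let the index $i$ range over $\N$. If $\sigma=0$, let it range over $\Z/p\Z$, where $p\ge CN/b+2$ and $pb$ is a period of $h$. Let $T_i$ be a vector space of dimension
\[d_i=2m^{\lfloor g(ib)\rfloor},\]
and put $e_i=d_id_{i+1}$. The ratio of two consecutive $d_i$ is at most $qm^{1-\theta b}\le q/8$.

We shall choose good maps $X_i\colon T_i\otimes A(b)\to T_{i+1}$. They define an action of $\bigoplus_nA(nb)$, which is the free algebra on $A(b)$, on $T=\bigoplus T_i$. For each triple $(i,a,k)$ with $0\le a<b$ and $r_k\ne0$, put $t=\lceil(a+k)/b\rceil$ and require
\begin{equation}\label{eq:window}
T_i\cdot\big(A(a)D(k)A(tb-a-k)\big)=0.
\end{equation}
This amounts to at most $q^2r_kd_id_{i+t}$ equations. The indices $i,\dots,i+t-1$ are distinct, and the equations are homogeneous linear in each of $X_i,\dots,X_{i+t-1}$.

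List all indices in order of nondecreasing $e_i$; this is possible because $e_i\to\infty$ when $\sigma>0$. Assign the equations~\eqref{eq:window} to the index $j\in\{i,\dots,i+t-1\}$ that is listed last. Let $H$ be the maximum of $g$ on $[ib,(i+t)b]$. It is attained in some $[j'b,(j'+1)b]$, and then $g(j'b)+g((j'+1)b)\ge2H-b$. Hence $e_j\ge e_{j'}\ge4m^{2H-b-2}$, and
\[d_id_{i+t}\le e_j\,m^{b+2-\rho_g(ib,(i+t)b)}.\]
Since $0\le tb-k<2b$, we have
\[\rho_g(ib,(i+t)b)\ge(1-\theta)\rho_h(ib,ib+k)-2b\ge\log r_k+\eps N-\theta CN-2b.\]
So~\eqref{eq:window} consists of at most $e_jm^{5b+2+\theta CN-\eps N}\le e_jm^{2-\eps N/4}$ equations. At most $(CN+2b)CN$ triples involve a given $j$. For large $N$, therefore, at most $e_j$ equations are assigned to $j$. They are linear in $X_j$ once the maps listed earlier have been chosen. By Lemma~\ref{lem:good}, we may choose the $X_j$ one after another so that all are good and all the equations hold.

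Let $Z_{i,n}=\{u\in T_i\colon uA(nb)=0\}$. Then $Z_{i,0}=0$ and $Z_{i,n+1}A(b)\subseteq Z_{i+1,n}$. Since the $X_i$ are good, induction on $n$ gives $\dim Z_{i,n}<d_i/2$. The spaces $Z_{0,n}$ increase with $n$, so there is $u\in T_0$ with $uA(nb)\ne0$ for all $n$.

Let $\mathscr J(n)$ consist of those $f\in A(n)$ such that $u\cdot(fw)=0$ for every word $w$ with $b\mid\deg(fw)$. Let $\mathscr E(n)$ consist of those $f\in A(n)$ such that $T\cdot(w'fw)=0$ for all words $w',w$ with $b\mid\deg(w'fw)$. In both definitions it suffices to test words of length less than $b$, since outer factors of length $b$ can be split off. Then $\mathscr J=\bigoplus\mathscr J(n)$ is a right ideal, and it contains the two-sided ideal $\mathscr E=\bigoplus\mathscr E(n)$. By~\eqref{eq:window}, every $D(k)$ lies in $\mathscr E$. By the choice of $u$, the module $A/\mathscr J$ is infinite dimensional. As $\dim A(n)/\mathscr J(n)\le qd_{\lceil n/b\rceil}$, its entropy is at most $\sigma$.

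If $\sigma=0$, then $T$ is finite dimensional and $\dim A(n)/\mathscr E(n)\le bq^2(\dim T)^2$ for all $n$. So $A/\mathscr E$ is the required image.
\end{proof}

\section{Constructing the matrices $\G_\alpha$ and $P_{\alpha,j}$}\label{ss:matrices}

In this section and the next, $\K=\CC$. All the matrices in $\G_\alpha$ and $P_{\alpha,j}$ will have rational coefficients.

We use the existence of quantum expanders, see Hastings~\cite{Ha} and Pisier~\cite[\S1]{Pi}. There is an integer $\nu$ such that, for every $\alpha\ge1$, there are unitary $\alpha\times\alpha$ matrices $u_1,\dots,u_\nu$ with $\|\sum u_iZu_i^*\|\le\frac\nu3\|Z\|$ for all traceless $Z$; the norm is the Hilbert-Schmidt norm. Unitary matrices over $\Q(\sqrt{-1})$ are dense, by the Cayley transform. So we may take the $u_i$ over that field, at the price of replacing $\nu/3$ by $\nu/2$. Then
\begin{equation}\label{eq:gap}
\sum_{i=1}^\nu\|u_iZu_i^*-Z\|^2\ge\nu\|Z\|^2\qquad\text{whenever }\tr Z=0.
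\end{equation}
Let $\G_\alpha$ consist of the identity and the entrywise real and imaginary parts of the $u_i$. It has at most $2\nu+1$ elements.

The point of the next lemma is that its constants do not depend on $\dim T$.

\begin{lemma}\label{lem:expand}
Let $T$ be finite dimensional and let $J\subseteq T^\alpha$ be a subspace. Suppose that the image of $J$ in $(T/T')^\alpha$ has density at least $1/8$ for every proper subspace $T'\subset T$. Then $\codim J\G_\alpha^R\le(15/16)^R\codim J$ for all $R\in\N$.
\end{lemma}
\begin{proof}
The hypothesis passes from $J$ to $J\G_\alpha$, so we may take $R=1$. Let $d=\dim T$, and let $\tau\ge1/8$ be the density of $J$.

Suppose first that $J$ is \emph{stable}, meaning that $J\cap T'^\alpha$ has density less than $\tau$ in $T'^\alpha$ whenever $0\ne T'\ne T$. Consider a nontrivial one-parameter subgroup of $SL(T)$, with weights $w_1\le\dots\le w_d$. Let $T_i$ be spanned by the first $i$ weight vectors, and put $n_i=\dim(J\cap T_i^\alpha)$. The highest weight occurring in the Pl\"ucker vector of $J$ is
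\[\sum_{i=1}^dw_i(n_i-n_{i-1})=\sum_{i<d}(w_{i+1}-w_i)\Big(\frac{in_d}d-n_i\Big)>0.\]
By the Hilbert-Mumford criterion~\cite[Theorem~2.1]{MFK}, the $SL(T)$-orbit of this vector is closed. Fix a Hermitian form on $T$. Since $SL(T)$ commutes with $\G_\alpha$, we may assume, as in Kempf-Ness~\cite{KN}, that the vector has minimal norm in its orbit. Let $\Pi$ be the orthogonal projection onto $J$. Differentiating the norm gives $\tr(\Pi(S\otimes1))=0$ for all traceless Hermitian $S$.

It follows that $Z=\Pi-\tau1$, viewed as a $d\times d$ array of $\alpha\times\alpha$ blocks, has traceless blocks. Apply~\eqref{eq:gap} to each block. For some $i$, the orthogonal projection $\Pi'$ onto $Ju_i$ satisfies
\[\|\Pi'-\Pi\|^2\ge\|Z\|^2=\tau(1-\tau)\alpha d=\tau\codim J.\]
On the other hand,
\[\|\Pi'-\Pi\|^2=2\dim J-2\tr(\Pi\Pi')\le2\dim J-2\dim(J\cap Ju_i)\le2(\dim J\G_\alpha-\dim J).\]
So $\dim J\G_\alpha-\dim J\ge\frac1{16}\codim J$, as required.

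In general we use induction on $d$. Choose $T'\ne0$ such that $J'=J\cap T'^\alpha$ has the largest possible density in $T'^\alpha$ and, subject to this, $\dim T'$ is minimal. Then $J'$ is stable, of density at least $\tau$. The image $J''$ of $J$ in $(T/T')^\alpha$ satisfies the hypothesis of the lemma. The claim follows from
\[\codim J=\codim J'+\codim J'',\qquad\codim J\G_\alpha\le\codim J'\G_\alpha+\codim J''\G_\alpha.\qedhere\]
\end{proof}

Fix now an integer $b\ge1$, and put $\alpha_*=m^{b+m^{4b}}$. For $-b<j\le b$, let $\mathscr P_j$ be the space of $m^b\times m^{b-j}$ matrices with entries in $A(b)$. Its dimension is at most $m^{4b}$. Let $\Omega_j\subset\mathscr P_j$ consist of the matrices all of whose coefficients lie in $\{0,\dots,m-1\}$. If $\alpha\ge\alpha_*$ is a power of $m$, then $|\Omega_j|$ divides $\alpha/m^b$. We let $P_{\alpha,j}$ be a block diagonal matrix with $\alpha/m^b$ blocks, among which every element of $\Omega_j$ occurs equally often. It has size $\alpha\times\alpha m^{-j}$.

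\begin{lemma}\label{lem:cover}
Let $U$ be a finite dimensional subspace of an $A$-module, and put $U^+=UA(b)$. Suppose that
\begin{equation}\label{eq:cover}
\dim(U^+/YA(b))\le m^j\dim(U/Y)\qquad\text{for all subspaces }Y\subseteq U.
\end{equation}
Then, for every proper subspace $T\subset U^+$, the image of $U^\alpha P_{\alpha,j}$ in $(U^+/T)^{\alpha m^{-j}}$ has density at least $1/4$.
\end{lemma}
\begin{proof}
Put $a=m^b$, $a'=m^{b-j}$ and $Q=(U^+/T)^{a'}$. Each $P\in\mathscr P_j$ induces a map $\phi_P\colon U^a\to Q$. Choose $P$ so that $\phi_P$ has maximal rank $\kappa$. We first follow an argument of Flanders~\cite{Fl}; compare~\cite{FR}.

Every $\phi_{P'}$ maps the kernel of $\phi_P$ into the image of $\phi_P$, since otherwise $\phi_{P+tP'}$ would have larger rank for general $t$. Let $Y\subseteq U$ be spanned by the entries of the rows in $\ker\phi_P$. Then $\ker\phi_P\subseteq Y^a$, so $a\dim(U/Y)\le\kappa$. Taking for $P'$ the matrices with one nonzero entry, we see that the image of $(YA(b))^{a'}$ in $Q$ lies in the image of $\phi_P$. By~\eqref{eq:cover},
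\[\dim Q\le\kappa+a'\dim(U^+/YA(b))\le\kappa+a\dim(U/Y)\le2\kappa.\]

Some $\kappa\times\kappa$ minor of $\phi_{P'}$ is a nonzero polynomial of degree $\kappa$ in the coefficients of $P'$. It vanishes at each $P'$ to order at least $\kappa-\operatorname{rank}\phi_{P'}$. By the Schwartz-Zippel lemma with multiplicities~\cite{DKSS}, the average order of vanishing of a nonzero polynomial of degree $\kappa$ on a grid $S^n$ is at most $\kappa/|S|$. So the average rank of $\phi_{P'}$ over $P'\in\Omega_j$ is at least $\kappa/2\ge\frac14\dim Q$.
\end{proof}

\section{Constructing a profile from a module}\label{ss:relations}

Let $M$ be a torsion-free graded module. We shall advance through $M$ in steps of $b$ degrees, following a chain of subspaces to which Lemma~\ref{lem:cover} applies. Put $L=2bm$.

\begin{lemma}\label{lem:slope}
For every nonzero subspace $U\subseteq M_x$ there are $j\in\{-b+1,\dots,b\}$ and a subspace $U^\circ\subseteq U$ such that $U^\circ$ satisfies~\eqref{eq:cover} and
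\[m^j\dim U/L\le\dim U^\circ A(b)\le m^j\dim U.\]
\end{lemma}
\begin{proof}
For $-b\le j\le b$, let $Y_j$ maximize $m^j\dim Y-\dim YA(b)$ among subspaces $Y\subseteq U$. We may take $Y_b=U$, because $\dim A(b)=m^b$. We may take $Y_{-b}=0$, because torsion-freeness embeds each $Y$ in $\operatorname{Hom}(A(b),YA(b))$. So there is $j$ with $\dim Y_j-\dim Y_{j-1}\ge\dim U/(2b)$. Put $U^\circ=Y_j$. The maximality of $Y_j$ gives~\eqref{eq:cover}, whose case $Y=0$ gives the upper bound. The maximality of $Y_{j-1}$ gives $\dim Y_jA(b)\ge m^{j-1}(\dim Y_j-\dim Y_{j-1})$, and hence the lower bound.
\end{proof}

Let $W\ge1$ be an integer, and put $\eta=1/(16WL)$. Let $R$ be the least integer with $(15/16)^R\le\eta/2$. Call a subspace \emph{thick} if its density is at least $1-\eta$.

\begin{lemma}\label{lem:step}
Let $U$ and $j$ be as in Lemma~\ref{lem:slope}. Let at most $W$ thick subspaces $I_w\subseteq U^{\alpha_w}$ be given, where the $\alpha_w\ge\alpha_*$ are powers of $m$, and put $\beta_w=\alpha_wm^{-j}$. Then there is a subspace $U'\subseteq M_{x+b}$ with
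\[m^j\dim U/(2L)\le\dim U'\le m^j\dim U\]
such that $I_wP_{\alpha_w,j}\G_{\beta_w}^R\cap U'^{\beta_w}$ is thick in $U'^{\beta_w}$ for every $w$.
\end{lemma}
\begin{proof}
Put $U^+=U^\circ A(b)$. Fix $w$, and omit it from the notation for the moment. Let $J=(I\cap(U^\circ)^\alpha)P_{\alpha,j}\subseteq(U^+)^\beta$. Its codimension in $(U^\circ)^\alpha P_{\alpha,j}$ is at most
\[\eta\alpha\dim U\le\eta L\beta\dim U^+.\]
Choose $T\subseteq U^+$ maximizing $\dim(J\cap T^\beta)-\frac\beta8\dim T$. Comparing $T$ with $U^+$, we see that the image of $J$ in $(U^+/T)^\beta$ has dimension at most $\frac\beta8\dim(U^+/T)$. By Lemma~\ref{lem:cover}, this image has dimension at least $\frac\beta4\dim(U^+/T)-\eta L\beta\dim U^+$. Therefore
\[\dim(U^+/T)\le8\eta L\dim U^+=\frac{\dim U^+}{2W}.\]
Comparing $T$ with its subspaces, we see that $J\cap T^\beta$ satisfies the hypothesis of Lemma~\ref{lem:expand}. So $J\G_\beta^R\cap T^\beta$ has codimension at most $\frac\eta2\beta\dim U^+$ in $T^\beta$.

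Let $U'\subseteq U^+$ be the intersection of the spaces $T$ obtained for the various $w$. Then $\dim U'\ge\frac12\dim U^+$. For each $w$, the codimension of $J\G_\beta^R\cap U'^\beta$ in $U'^\beta$ is at most $\frac\eta2\beta\dim U^+\le\eta\beta\dim U'$.
\end{proof}

We can now define the relations. A \emph{test matrix} of degree $n=tb$ is a product
\[P_{\alpha_0,j_1}\,g_1\,P_{\alpha_1,j_2}\,g_2\cdots P_{\alpha_{t-1},j_t}\,g_t,\]
where $\alpha_0,\dots,\alpha_{t-1}\ge\alpha_*$ are powers of $m$, and $-b<j_i\le b$, $\alpha_i=\alpha_{i-1}m^{-j_i}$ and $g_i\in\G_{\alpha_i}^R$. It is an $\alpha_0\times\alpha_t$ matrix over $A(n)$. For real $s\le n$, let $E(n,s)\subseteq A(n)$ be spanned by the entries of all test matrices of degree $n$ with $\alpha_0\alpha_t\le m^s$. This space is defined over $\Q$ and does not depend on $M$. There are at most $n+1\le(b+1)^t$ choices for $\alpha_0$, so
\begin{equation}\label{eq:count}
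\dim E(n,s)\le\big(2b(b+1)(2\nu+1)^R\big)^{n/b}\,m^s.
\end{equation}

\begin{proposition}\label{prop:profile}
Let $\gamma>0$ and an integer $B\ge1$ be given. Take $W=B(B+1)$ and $b$ large enough, and put $c_0=2\log\alpha_*$. Then $\dim E(n,s)\le m^{s+\gamma n}$.

Moreover, let $\ell$ be a positive multiple of $b$, and let $M$ be a torsion-free graded module with $M_0\neq0$. Then there is $h\colon\N\to[0,\infty)$, with increments in $[-1,1]\cap\frac1b\Z$, such that
\begin{enumerate}
\item $h(x)\le\log\dim M_x+\gamma x$ for all $x\in b\N$;
\item if $x\in\ell\N$, $n\le B\ell$ and $M_xE(n,s)=0$, then $\rho_h(x,x+n)\ge s-2\ell-c_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For fixed $W$ we have $R=O(\log b)$. So for large $b$ the first claim follows from~\eqref{eq:count}, and also $\log(2L)\le\gamma b$.

We construct nonzero subspaces $U_x\subseteq M_x$ and numbers $h(x)$ for $x\in b\N$, starting from $U_0=M_0$ and $h(0)=\log\dim M_0$. Along the way we maintain several \emph{runs}. At time $x$, a run consists of a power $\alpha$ of $m$ and a thick subspace $I\subseteq U_x^\alpha$. At each time $x\in\ell\N$ we start $B+1$ new runs, with $\alpha=\alpha_*m^{i\ell}$ for $i=0,\dots,B$, and with $I=U_x^\alpha$. A run is not continued once its age reaches $B\ell$ or its $\alpha$ drops below $\alpha_*$.

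At any time $x$, at most $W$ runs have to be continued. Apply Lemmas~\ref{lem:slope} and~\ref{lem:step} to $U_x$ and to these runs. Put $U_{x+b}=U'$ and $h(x+b)=h(x)+j$, and continue each run with the thick subspace provided by Lemma~\ref{lem:step}. Between multiples of $b$, extend $h$ linearly. By induction,
\[0\le\log\dim U_x\le h(x)\le\log\dim U_x+\tfrac xb\log(2L),\]
which proves~(1).

For~(2), let $H$ be the maximum of $h$ on $[x,x+n]$, and let $i\ge0$ be minimal with $i\ell\ge H-h(x)$. Then $i\le B$. Consider the run started at $x$ with $\alpha_0=\alpha_*m^{i\ell}$. At time $z\in[x,x+n]$ it has $\alpha=\alpha_*m^{i\ell+h(x)-h(z)}\ge\alpha_*$, so it reaches time $x+n$. Its subspace at that time is thick, hence nonzero. It is contained in a sum of spaces $M_x^{\alpha_0}\Theta$, where the $\Theta$ are test matrices of degree $n$ with
\[\alpha_0\alpha_t=\alpha_*^2\,m^{2i\ell+h(x)-h(x+n)}\le m^{\rho_h(x,x+n)+2\ell+c_0}.\]
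If the last exponent were at most $s$, then all entries of these matrices would lie in $E(n,s)$, and the sum would be zero.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:quadratic}}\label{ss:proofs}

We begin with two reductions.

\begin{lemma}\label{lem:graded}
Suppose that a graded presentation over $\Q$ has an infinite dimensional finitely generated module of growth $v$, over some field of characteristic zero. Then over $\CC$ it has a torsion-free graded module $M$ with $M_0\ne0$ and $\dim M_x\le v(x)$ for all $x$.
\end{lemma}
\begin{proof}
Let $U$ be the generating subspace. Since the relations are homogeneous, the external direct sum $\bigoplus_xUA(x)$ is a graded module satisfying them. None of its components is zero. It is defined over a countable field, which we embed in $\CC$. Extend scalars to $\CC$ and factor out the torsion. The component of degree zero survives, since otherwise some $UA(x)$ would vanish.
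\end{proof}

\begin{lemma}\label{lem:generic}
If a generic $\K$-algebra of type $r$ has an infinite dimensional finitely generated module of entropy $\omega$, then every $\overline\K$-algebra of type $r$ has one of entropy at most $\omega$.
\end{lemma}
\begin{proof}
Choose a generator $u$ such that $uA$ is infinite dimensional, and put $d_i=\dim uA(i)>0$. Consider the sequences of subspaces $\mathscr J(i)\subseteq A(i)$, for $i\le n$, with $\codim\mathscr J(i)=d_i$ and $\mathscr J(i)A(1)\subseteq\mathscr J(i+1)$. They form a projective variety defined over $\Q$. For a given list of relations, let $Y_n$ be the closed subset on which each $\mathscr J(i)$ contains the component of degree $i$ of the ideal of relations.

The lists for which $Y_n\ne\emptyset$ form a closed set defined over $\Q$. It contains the generic list, by taking annihilators of $u$. So it contains every list of type $r$. For a fixed list, the images of the $Y_{n'}$ in $Y_n$, for $n'\ge n$, are nonempty closed sets that decrease, and hence stabilize. So $\varprojlim Y_n\neq\emptyset$. This gives a cyclic graded module with components of dimensions $d_i$.
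\end{proof}

\begin{proposition}\label{prop:converse}
Let $C\ge1$ and $0<\eps\le1$, and let $N$ be large in terms of $m,C,\eps$. For every type $r$ supported in $[N,CN]$ there is a presentation of type $r$ over $\Q$ with the following property. If, in characteristic zero, it has an infinite dimensional finitely generated module of entropy $\omega$, then there is a profile $g$ of slope $\sigma$ with
\[|\sigma|\le\omega+\eps\qquad\text{and}\qquad\mu(r,g)\ge-\eps N.\]
Generic algebras of type $r$ have the same property.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:generic}, the last sentence follows from the rest. Apply Proposition~\ref{prop:profile} with $B=\lceil20C/\eps\rceil$ and $\gamma=\eps/(20C)$. This fixes $b$ and $c_0$ independently of $N$. Choose a multiple $\ell$ of $b$ in $[\eps N/20,\eps N/10]$; then $B\ell\ge CN$. For $r_k\ne0$, put
\[n_k=b\lfloor k/b\rfloor,\qquad s_k=\log r_k-\eps N/10,\qquad D(k)=E(n_k,s_k)A(k-n_k).\]
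For large $N$ we have $s_k\le n_k$ and $\dim D(k)\le m^{s_k+\gamma CN+b}\le r_k$.

Given a module of entropy $\omega$, let $M$ be as in Lemma~\ref{lem:graded} and $h$ as in Proposition~\ref{prop:profile}. Then $0\le\liminf h(x)/x\le\omega+\gamma$. Since $M$ is torsion-free and $MD(k)=0$, we have $ME(n_k,s_k)=0$. Given $x\in\N$, put $x'=\ell\lfloor x/\ell\rfloor$. Then, for large $N$,
\begin{equation}\label{eq:relief}
\rho_h(x,x+k)\ge\rho_h(x',x'+n_k)-2\ell-b\ge s_k-4\ell-b-c_0\ge\log r_k-\eps N.
\end{equation}

It remains to make the increments periodic. Call the sequence of the $\lceil CN\rceil$ increments of $h$ following $x$ the \emph{state} at $x$. There are finitely many states. Choose $x_0$ such that every state occurring at some $y\ge x_0$ occurs infinitely often. For each such state, fix an interval that begins with it and ends with the state at $x_0$. Given $y>x_0$, take the increments of $h$ on $[x_0,y]$, append those on the interval fixed for the state at $y$, and repeat periodically.

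In the resulting profile $g$, any $\lceil CN\rceil$ consecutive increments form a state of $h$. So $\mu(r,g)\ge-\eps N$ by~\eqref{eq:relief}. The slope of $g$ is $(h(y)+O(1))/(y+O(1))$, and this lies in $[-\eps,\omega+\eps]$ for suitable large $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$. Part~(1) is the case $\sigma=0$ of Proposition~\ref{prop:images}.

For~(2), apply Proposition~\ref{prop:converse} with $\eps'=\eps/(4C)$. Suppose that the resulting algebra, or a generic one, has an infinite dimensional finitely generated module of entropy zero. We get a profile $g$ of slope $\sigma$, with $|\sigma|\le\eps'$ and $\mu(r,g)\ge-\eps'N$. Then
\[h(x)=\frac{g(x)-\sigma x}{1+\eps'}\]
is a periodic profile. On an interval of length $k$ we have $\rho_g\le k$, and so $\rho_h\ge(\rho_g-\eps'k)/(1+\eps')\ge\rho_g-2\eps'k$. Hence $\mu(r)\ge-\eps'N-2\eps'CN>-\eps N$, contrary to hypothesis.
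\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
If $\lambda<2$, apply Lemma~\ref{lem:saw}(1) with $p=\lfloor(1+\lambda)N/3\rfloor$. For $N\le k\le\lambda N$, both $k-p$ and $2p-k$ are at least $(2-\lambda)N/3-2$. So $\mu(r)\ge(\frac{2-\lambda}3-\delta)N-2$. For any $\lambda$, Lemma~\ref{lem:lakes} with $N'=\lfloor\lambda N\rfloor$ gives
\[\mu(r)\le\big(\max\{0,\tfrac{2-\lambda}3\}-\delta\big)N+O(1).\]
Now apply Theorem~\ref{thm:main} with $C=\lambda$ and small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\eps>0$ be small and $N$ large. Let $a$ be the least integer with $a\ge(\delta+\eps)N$ and $a\equiv N\pmod2$, and put $c=(N-a)/2$. The profile of Lemma~\ref{lem:saw}(2) has margin at least $\eps N$. By Proposition~\ref{prop:images},
\[\omega_N\le\frac{a-c}{a+c}=\frac{3a-N}{N+a}.\]
Proposition~\ref{prop:converse} and Lemma~\ref{lem:lakes}, with $N'=N$ and $\Delta=(\delta-\eps)N-3$, give
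\[\omega_N+\eps\ge\frac{3\Delta-N}{N+\Delta}.\]
Let $N\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
We may assume $\eps\le1$. Apply Proposition~\ref{prop:profile} with $m=2$, $B=2\lceil8/\eps\rceil$ and $\gamma=\eps/16$. Let $\ell$ be a large multiple of $b$, and put $N=B\ell/2$ and $d=2^N$. As generators take the $d$ words of length $N$. As relations take a rational basis of
\[E(2N,(1+\eps/2)N)\subseteq A(N)\otimes A(N).\]
There are at most $2^{(1+\eps/2)N+2\gamma N}\le d^{1+\eps}$ of them.

By Lemma~\ref{lem:graded}, it suffices to show that $\dim T_i$ grows exponentially whenever $T=\bigoplus T_i$ is a torsion-free graded module over this quadratic $\CC$-algebra with $T_0\neq0$. The spaces $T_i\otimes A(a)$, for $0\le a<N$, placed in degrees $iN+a$, form a graded $A$-module: a word that reaches length $N$ acts on $T_i$. Let $M$ be its quotient by torsion. Then $M_{iN}=T_i$. Let $h$ be given by Proposition~\ref{prop:profile}, and put $a_i=h((i+1)N)-h(iN)$. For large $\ell$ and all $i$,
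\[\rho_h(iN,(i+2)N)\ge(1+\eps/2)N-2\ell-c_0\ge N+\eps N/8.\]
If the maximum of $h$ on this interval lies in its first half, then it is at most $\frac12(h(iN)+h((i+1)N)+N)$, so the relief is at most $N-a_{i+1}$. If it lies in the second half, the relief is similarly at most $N+a_i$. Thus, for each $i$,
\[a_i\ge\eps N/8\qquad\text{or}\qquad a_{i+1}\le-\eps N/8.\]
If the first alternative failed for some $i$, then the second would hold from that $i$ on, which contradicts $h\ge0$. So $h(iN)\ge i\eps N/8$, and Proposition~\ref{prop:profile}(1) gives $\dim T_i\ge d^{\,i\eps/16}$.
\end{proof}

\end{document}
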